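\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title{Forbidding a Large Intersection in the General Linear Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

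\begin{document}
\maketitle

\begin{abstract}
A family $\f\subset\GL(n,q)$ is \emph{$(t-1)$-intersection-free} if $\dim\ker(A-B)\ne t-1$ for all $A,B\in\f$. Ellis, Kindler and Lifshitz proved that for fixed $t$ and large $n$, the largest such families are obtained by prescribing the matrices, or their transposes, on a $t$-dimensional subspace. Kelman, Lindzey and Sheinfeld extended this to $t\le cn$ for an unspecified $c>0$, and gave counterexamples with $t>n/2$. We prove the theorem for all $t\le 3n/11$, all $q$ and all $n$ larger than an absolute constant. We also show that it is false for $(\sqrt2-1)n+2\le t<n$, so the transition occurs well before $n/2$. For $t$-intersecting families there is no such transition: we prove the same conclusion for all $t\le n-O(1)$.

The main tool is a bound on the rate at which the fibres of an intersection-free family can grow. Its proof is elementary and makes no use of hypercontractivity.
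\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{ekr} states that for $k\le n/2$, no intersecting family of $k$-subsets of an $n$-set is larger than the family of those containing a given point. It is the model for many results in which a condition on pairs forces the largest families to have a very simple form. The $t$-intersection problem has been solved for all values of the parameters by Ahlswede and Khachatrian \cite{ak} in the case of sets, and by Huang \cite{huang} and Tanaka \cite{tanaka} in the case of full matrix spaces.

Erd\H{o}s and S\'os \cite{erdos} asked what happens when the single intersection size $t-1$ is excluded. The answer depends on how large $t$ is. Frankl and F\"uredi \cite{ff} showed that for $k$-subsets of a large ground set, the $t$-intersecting example stays optimal when $k\ge2t$, while for smaller $k$ constructions from packings take over. In any problem of this kind one would like to know where the transition lies.

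This paper addresses that question for invertible matrices. A family $\f$ of $n\times n$ matrices over $\F_q$ is \emph{$t$-intersecting} if $\dim\ker(A-B)\ge t$ for all $A,B\in\f$, and \emph{$(t-1)$-intersection-free} if $\dim\ker(A-B)\neq t-1$ for all $A,B\in\f$. An \emph{umvirate} is the set of all matrices that agree with a given one on a given $t$-dimensional subspace, or the transpose of such a set. Umvirates are $t$-intersecting, and an umvirate that meets $\GL(n,q)$ does so in
$$m_{q,t}(n):=\prod_{i=1}^{n-t}(q^n-q^{i+t-1})$$
elements. Ellis, Kindler and Lifshitz \cite[Theorem 1]{ekl} proved that for every $t$ there is $n_0(t)$ such that for all $n\ge n_0(t)$ and all $q$, a $(t-1)$-intersection-free subset of $\GL(n,q)$ has size at most $m_{q,t}(n)$, with equality only if it lies in an umvirate. Kelman, Lindzey and Sheinfeld \cite{kls} showed that one can take $n_0(t)=Ct$ for an unspecified absolute constant $C$, using the hypercontractive inequality of \cite{evra}. They also showed that the extremal behaviour changes for $t>n/2$. Our main result is the following.

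\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds. Let $n\ge n_0$, let $1\le t\le 3n/11$, let $q$ be a prime power, and let $\f\subset\GL(n,q)$ be $(t-1)$-intersection-free. Then $|\f|\le m_{q,t}(n)$, with equality only if $\f$ is the intersection of $\GL(n,q)$ with an umvirate.
\end{theorem}

In view of \cite{ff} and \cite{kls}, one might expect this to remain true up to $t\approx n/2$. It does not.

\begin{theorem}\label{thm:counter}
If $(\sqrt2-1)n+2\le t\le n-1$, then for every $q$ there is a $(t-1)$-intersection-free family $\f\subset\GL(n,q)$ with $|\f|>m_{q,t}(n)$. For $t\ge0.42n$, the ratio of the two sides can be made $q^{\Omega(n^2)}$.
\end{theorem}

So, for large $n$, the first failure occurs at a value of $t/n$ between $3/11=0.272\ldots$ and $\sqrt2-1+o(1)=0.414\ldots$. We conjecture that $\sqrt2-1$ is the correct constant, but we have not been able to prove this. For $t$-intersecting families we obtain almost the whole range.

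\begin{theorem}\label{thm:int}
There is an absolute constant $C$ such that the following holds. Let $1\le t\le n-C$, let $q$ be a prime power, and let $\f\subset\GL(n,q)$ be $t$-intersecting. Then $|\f|\le m_{q,t}(n)$, with equality only if $\f$ is the intersection of $\GL(n,q)$ with an umvirate.
\end{theorem}

This was known for fixed $t$ (by \cite{ekl}, and independently by Ernst and Schmidt \cite{es} as regards the bound), and for $t\le cn$ by \cite{kls}. Some restriction on $n-t$ is needed. For $q=2$, $n\ge4$ and $t=n-2$, the identity and the transvections form a $t$-intersecting family of size $1+(2^n-1)(2^{n-1}-1)$, which exceeds $m_{2,n-2}(n)=3\cdot2^{2n-3}$.

The proofs in \cite{ekl,kls} go through bounds for two families with a forbidden intersection between them. Such bounds cannot cover the range of Theorem \ref{thm:main}. Take the matrices whose top-left $(n-t+2)\times(n-t+2)$ block is strictly upper triangular, and those for which this block is upper unitriangular. Two matrices from different families never agree on a $(t-1)$-dimensional subspace. Yet for $t\ge 0.268n$ and large $n$, both families are far larger than an umvirate.

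Our main tool concerns a single family. Put $r=n-t+1$. Roughly speaking, a member $A$ of $\f$ is \emph{thin} if the members agreeing with $A$ on a random subspace are, with constant probability, as close to $A$ as they would be in an umvirate. Otherwise it is \emph{thick}. The precise meaning of these words, and of the mean fibre size $a_r$, is given in Definitions \ref{def:fibre} and \ref{def:thin} below.

\begin{theorem}\label{thm:thick}
Let $t$ be larger than an absolute constant, let $n\ge11t/3$, and let $\f$ be a $(t-1)$-intersection-free family of $n\times n$ matrices over $\F_q$. Then the thick members of $\f$ can be partitioned into at most $(2t)^4$ classes $\B$, each satisfying
$$a_r(\B)\le q^{n(r-t)-nt/100}.$$
In particular, $\f$ has at most $(2t)^4q^{n(n-t)-nt/100}$ thick members.
\end{theorem}

The proof of Theorem \ref{thm:thick} has two steps. We first show that a thick matrix has neighbours in $\f$ whose differences from it have well-spread column spaces, and others with well-spread row spaces. We then show that if the fibres of $\B$ grew too quickly, a walk through them would produce a difference which, added to one of these, has rank exactly $r$. To deduce Theorem \ref{thm:main}, we use the thin members to find an umvirate in which $\f$ is dense, and then show that matrices outside this umvirate cost more than they contribute.

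The passage to substructures of large minimum degree is in the spirit of the delta-system method \cite{furedi,ff}, and the repeated removal of pieces in Section \ref{sec:dec} is in the spirit of the spread approximations of Kupavskii and Zakharov \cite{kz}. Lemma \ref{lem:degree} is a quantitative form of Delsarte's code--anticode argument \cite{delsarte}. The construction for Theorem \ref{thm:counter} is a matrix analogue of the packing constructions for sets. We use the theorem of \cite{ekl} only for bounded $t$.

\subsection*{Notation and definitions}

Let $V=\F_q^n$, and put
$$r=n-t+1,\qquad J=q^{n(n-t)},\qquad h=\min\{t,r\}.$$
The \emph{distance} between $A$ and $B$ is $\rank(A-B)$, so a family is $(t-1)$-intersection-free if and only if no two members are at distance $r$. We write $\col X$ and $\row X$ for the column and row spaces of $X$, and $\M_U=\{X:\col X\le U\}$. The umvirates are the cosets of the spaces $\M_P$ with $\dim P=r-1$, and their transposes. Each has size $J$, and $m_{q,t}(n)\ge J/4$. Random choices are uniform unless we say otherwise. All implied constants are absolute. Except in the proof of Theorem \ref{thm:counter}, we assume that $h$ is larger than a suitable absolute constant.

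\begin{defn}\label{def:fibre}
A \emph{$U$-fibre} of a family $\B$ is a nonempty intersection of $\B$ with a coset of $\M_U$. The one containing $A$ is denoted by $\B_U(A)$. If $\dim U=1$, we call it a \emph{line} with \emph{direction} $U$. We put
$$a_k(\B)=\E_{A\in\B}\,\E_{\dim U=k}\,|\B_U(A)|.$$
\end{defn}

The probability that $U$ contains $\col(A-B)$ depends only on $\rank(A-B)$, so $a_k$ is unchanged by transposition. By Cauchy--Schwarz, $a_k(\B)\ge|\B|q^{-n(n-k)}$ and $a_{k+1}(\B)\le q^na_k(\B)$.

\begin{defn}\label{def:thin}
A matrix $A\in\f$ is \emph{$(U,b)$-thin} if every member of $\f_U(A)$ is within distance $b$ of $A$. It is \emph{column-thin at $b$} if it is $(U,b)$-thin for at least $1/32$ of the subspaces $U$ of dimension $b+t$. It is \emph{row-thin at $b$} if the same holds after transposing $\f$. Let $\delta>0$ be a small absolute constant, fixed in Section \ref{sec:thick}. We call $A$ \emph{thick} if it is neither column-thin nor row-thin at any integer $b\in[\delta t,(2/3-\delta)t]$.
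\end{defn}

We use the following standard facts freely.
\begin{itemize}
\item If $\col X\cap\col Y=0$ and $\row X\cap\row Y=0$, then $\rank(X+Y)=\rank X+\rank Y$.
\item A random $a\times b$ matrix with $a\le b$ has rank $a$ with probability at least $\max\{1/4,1-q^{a-b}\}$.
\item A random $a$-dimensional subspace of $V$ has on average at most $q^{a+b-n}$ nonzero vectors in common with a given $b$-dimensional subspace. If $a+b\le n$, it has none with probability at least $1/4$.
\end{itemize}
We also need Delsarte's maximum rank distance codes \cite{delsarte}. For $0\le b\le m\le n$, there is a linear space $\C$ of $m\times n$ matrices, of dimension $n(m-b)$, whose nonzero elements have rank greater than $b$. The nonzero elements of its dual $\C^\perp$ under the trace form have rank greater than $m-b$. A family of $m\times n$ matrices of diameter at most $b$ meets each coset of $\C$ at most once, so it has size at most $q^{nb}$.

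\section{A decomposition lemma}\label{sec:dec}

Our first lemma attaches to each matrix a subspace containing the directions in which it can move freely inside the family. Put $K=(t+1)q^r$.

\begin{lem}\label{lem:dec}
Let $\f$ be $(t-1)$-intersection-free. One can assign to each $A\in\f$ a subspace $P(A)\le V$ of dimension at most $r-1$ so that the following hold.
\begin{enumerate}
\item[(i)] A line of $\f$ with direction $x$ has at most $K$ members $A$ with $x\not\le P(A)$.
\item[(ii)] If $A,B\in\f$ are at distance less than $r$ and $\dim P(A)>r-t$, then $\dim(P(A)+\col(A-B))\le r-1$.
\item[(iii)] If $A,B\in\f$ are at distance less than $r$ and $\dim P(A)=\dim P(B)=r-1$, then $P(A)=P(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We remove pieces from $\f$ one at a time. Let $\mathcal R\ne\emptyset$ be what remains, and call a line of $\mathcal R$ \emph{long} if it has more than $K$ members. A nonempty $\g\subset\mathcal R$ is \emph{connected} if any two of its members are joined by a sequence in $\g$ whose consecutive terms lie on a common long line. Let $P(\g)$ be the span of the directions of the long lines $\ell$ meeting $\g$. The \emph{leak} of $\g$ is the maximum of $|\ell\setminus\g|$ over these lines, or $0$ if there are none. If $\g$ is connected and has leak at most $tq^r$, then $P(\g)$ is also the span of the column spaces of differences of members of $\g$.

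Suppose that $\g$ is connected, has leak $\kappa\le tq^r$, and has a member at distance less than $r$ from some $B\in\f$. A step along a line changes the distance to $B$ by at most one, and this distance is never $r$. So all of $\g$ is at distance less than $r$ from $B$. Choose $A^*\in\g$ furthest from $B$, and put $P'=\col(A^*-B)$. Let $\g'$ be a connected component of $\{A\in\g:\col(A-B)=P'\}$.

Consider a long line through $A\in\g'$. Its members have the form $A+xv^T$, with $x$ a fixed vector. Apart from at most $q^{r-1}$ of them we have $v\notin\row(A-B)$, and then $\col(A+xv^T-B)=P'+\langle x\rangle$. At least one such member lies in $\g$, so $x\in P'$ by maximality. Hence
\begin{equation}\label{eq:refine}
P(\g')\le P',\qquad \dim P'\le r-1,\qquad \g'\text{ has leak at most }\kappa+q^r .
\end{equation}

Call a connected set $\g$ \emph{closed} if $p=\dim P(\g)\le r-1$ and its leak is at most $\min\{r-p,t\}q^r$. Applying \eqref{eq:refine} to a component of $\mathcal R$ and one of its members $B$ shows that closed sets exist. Choose a closed $\g$ with $p$ minimal, put $P(A)=P(\g)$ for $A\in\g$, remove $\g$, and repeat.

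As long as a line is long, any piece that meets it has its direction in $P(\g)$. This gives (i). For (ii), let $\g$ be the piece containing $A$, and form $\g'$ as above. If $P(\g')$ were a proper subspace of $P(\g)$, then $\g'$ would be closed, because $r-p+1\le t$. This contradicts minimality. So $P(\g)\le P'$, and then $\col(A-B)\le\col(A-A^*)+P'=P'$. For (iii), the whole piece containing $B$ is at distance less than $r$ from $A$. By (ii) it lies in $A+\M_{P(A)}$, so $P(B)\le P(A)$.
\end{proof}

We write $Q(A)$ for the subspaces obtained by applying Lemma \ref{lem:dec} to the transposed family, and we put
$$\f_i=\{A\in\f:\dim P(A)=r-1-i\}.$$

\section{Fourier analytic tools}

Fix a nontrivial additive character $\psi$ of $\F_q$, and index the characters $A\mapsto\psi(\operatorname{tr}X^TA)$ by matrices $X$. If $f$ is the indicator function of a set $\D$ of $m\times m'$ matrices, and $Z\le\F_q^m$ has dimension $l$, then Parseval's identity gives
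\begin{equation}\label{eq:parseval}
\sum_{A\in\D}|\D_Z(A)|=q^{(m+l)m'}\sum_{X:\,X^TZ=0}|\hat f(X)|^2 .
\end{equation}

\begin{lem}\label{lem:proj}
Let $\D$ have density $\mu>0$, and let $Z$ be a random $l$-dimensional subspace. Then
$$\E_Z\,\E_{A\in\D}|\D_Z(A)|\le(\mu+q^{-l})q^{lm'}.$$
Consequently, for some $Z$, the set $\D$ meets at least a proportion $\mu/(\mu+q^{-l})$ of the cosets of $\M_Z$.
\end{lem}

\begin{proof}
If $X\ne0$, then $\Pr[X^TZ=0]\le q^{-l}$. So the sum on the right of \eqref{eq:parseval} has mean at most $\mu^2+q^{-l}\mu$. The second assertion follows by Cauchy--Schwarz.
\end{proof}

Next we show that a large family of small diameter has many pairs at distance one.

\begin{lem}\label{lem:degree}
Let $b\ge1$ and $m=b+t\le n$. Let $\D$ be a set of $\alpha q^{nb}$ matrices of size $m\times n$, of diameter at most $b$. Then $\D$ contains at least $(\alpha-O(q^{2-r}))q^{n+b-1}|\D|$ ordered pairs at distance one.
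\end{lem}

\begin{proof}
Let $\C$ be Delsarte's code, so $|\C|=q^{nt}$. Let $p_d$ be the proportion of matrices of rank $d$ that lie in $\C^\perp$. Then $p_d=0$ for $1\le d\le t$. We claim that
\begin{equation}\label{eq:pd}
p_d=(1+O(q^{t-n}))q^{-nt}\qquad(t<d\le m).
\end{equation}
The number of elements of $\C^\perp$ with column space inside a given $d'$-dimensional subspace is $\max\{q^{n(d'-t)},1\}$. Indeed, a dimension count gives the lower bound, and the minimum rank gives the upper bound. Put $s=d-t$ and $c_j=(-1)^jq^{j(j-1)/2}\genfrac{[}{]}{0pt}{}{d}{j}_q$. Fix a $d$-dimensional subspace. By M\"obius inversion, it is the column space of $N=\sum_jc_jq^{n(d-j)}\ge q^{nd}/4$ matrices, and of $N'=\sum_jc_j\max\{q^{n(s-j)},1\}$ elements of $\C^\perp$. As $\sum_jc_j=0$,
$$N'-q^{-nt}N=-\sum_{j\le s}c_j-\sum_{j>s}c_jq^{n(s-j)}.$$
Use the bound $|c_j|\le4q^{jd-j(j+1)/2}$. The resulting terms decay geometrically on both sides of $j=s$, so the right side is $O(q^{sd-s(s+1)/2})$. The relative error is therefore $O(q^{-s(n-d)-s(s+1)/2})=O(q^{t-n})$, which proves \eqref{eq:pd}.

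Let $\mu=\alpha q^{-nt}$ be the density of $\D$, and put $F_d=\sum_{\rank X=d}|\hat f(X)|^2$. As $\D$ meets each coset of $\C$ at most once, $\sum_{X\in\C^\perp}|\hat f(X)|^2=\mu q^{-nt}$. Averaging over the images of $\C$ under $\GL(m,q)\times\GL(n,q)$ gives
$$\mu^2+\sum_{d>t}p_dF_d=\mu q^{-nt}.$$
Since $\sum_dF_d=\mu$, it follows from \eqref{eq:pd} that $\sum_{d\le t}F_d\ge(\alpha-O(q^{t-n}))\mu$. Now sum \eqref{eq:parseval} over all one-dimensional $Z$. Each $X$ of rank at most $t$ is counted at least $q^{b-1}$ times. The left side counts each ordered pair at distance one once, and each pair $(A,A)$ fewer than $q^{b+t}$ times. The lemma follows.
\end{proof}

The pairs just found force the subspaces of Lemma \ref{lem:dec} to be large.

\begin{lem}\label{lem:rich}
Let $\f$ be $(t-1)$-intersection-free, let $1\le b\le r-1$, and let $\dim U=b+t$. Let $\A\subset\f$ have size $\alpha J$, where $\alpha\ge q^{-h/10}$, and suppose that every $U$-fibre of $\A$ has diameter at most $b$.
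\begin{enumerate}
\item[(i)] If $b\le r-h/4$, then $\E_{A\in\A}(|U\cap P(A)|-1)\ge\alpha q^{b-1}/4$.
\item[(ii)] If $b=r-1$, then $\E_{A\in\A}(|P(A)|+|Q(A)|)\ge\alpha q^{b-1}/4$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $Jq^{-nb}$ fibres. By Lemma \ref{lem:degree} and Cauchy--Schwarz, they contain at least $\frac34\alpha q^{n+b-1}|\A|$ ordered pairs at distance one. A pair with difference $xv^T$ lies on a line with direction $\langle x\rangle$, and on a transposed line with direction $\langle v\rangle$. Call the pair \emph{poor} if each of these contains at most $M=\alpha q^{n-1}/16$ members of the fibre.

The graph of poor pairs has average degree at most $4q^bM$. Otherwise it has a subgraph of minimum degree greater than $2q^bM$. In that subgraph we can greedily take $b+1$ steps $x_iv_i^T$, with the $x_i$ linearly independent and the $v_i$ linearly independent. This gives two members of one fibre at distance $b+1$, which is impossible.

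So at least $\frac12\alpha q^{n+b-1}|\A|$ ordered pairs lie on a line or transposed line with more than $M$ members in the fibre. In case (i) it must be a line, because a transposed line has at most $q^{b+t}\le M$ members in a fibre. Since $M\ge2K$, Lemma \ref{lem:dec}(i) shows that at least half of the members $A$ of such a line have its direction in $P(A)$. The same holds for transposed lines and $Q(A)$. Each of these incidences accounts for at most $2q^n$ pairs, and both assertions follow.
\end{proof}

\begin{lem}\label{lem:gap}
Suppose that $\f$ is $t$-intersecting, or that $\f$ is $(t-1)$-intersection-free and $r>2t$. Then $|\f_i|\le4q^{-h/10}J$ for $1\le i\le h/2$.
\end{lem}

\begin{proof}
Choose $U$ of dimension $t+i$ such that $\A=\{A\in\f_i:U\cap P(A)=0\}$ has size at least $|\f_i|/4$. Under either hypothesis, two members of a $U$-fibre of $\A$ are at distance less than $r$. By Lemma \ref{lem:dec}(ii), they are at distance at most $i$. The conclusion of Lemma \ref{lem:rich}(i) fails for $\A$ and $b=i$, so $|\A|<q^{-h/10}J$.
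\end{proof}

Our last Fourier analytic tool will give full rank at the two ends of a walk. Put $c=200$. Let $g$ be a nonempty subset of a coset of $\M_Z$, where $\dim Z=k+1$. For $v\in V$ and random $A\in g$, the vector $Av$ lies in a fixed coset of $Z$. Let $\phi_{g,v}$ be its density with respect to the uniform measure on that coset, and put $\chi(g,v)=\|\phi_{g,v}-1\|_2$. Parseval's identity on $Z$ gives
\begin{equation}\label{eq:chi}
\E_{v\in V}\,\chi(g,v)^2=\sum_{\xi\in Z^*\setminus\{0\}}\Pr_{A,C\in g}[\xi\circ(A-C)=0].
\end{equation}
If $d\ge0$ and $T\le V$ has dimension $k+d+c$, we say that $g$ is \emph{$T$-smooth} if
$$\frac1{|T|}\sum_{v\in T\setminus\{0\}}\chi(g,v)^2\le q^{-d-c}.$$

\begin{lem}\label{lem:ends}
Let $g,g'$ be $T$-smooth subsets of cosets of $\M_Z,\M_{Z'}$, where $\dim Z=\dim Z'=k+1$. Let $A\in g$ be random, and let $N\le T$ be a subspace of codimension at most $d+1$, with any joint distribution with $A$. Let $C\in g'$ be random and independent of $(A,N)$. If $(C-A)N\le Z'$ always holds, then $\Pr[(C-A)N\ne Z']\le q^{-c/3}$.
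\end{lem}

\begin{proof}
The quantity $q^{k+1}|N\cap\ker(C-A)|/|N|-1$ is nonnegative, and is at least $1$ when $(C-A)N\ne Z'$. Let $\theta_v=|\phi_{g',v}-1|$, extended by zero outside its coset. Averaging over $C$, and separating the term $v=0$, we find that the probability in question is at most
$$q^{2-c}+\E\,\frac1{|N|}\sum_{v\in N\setminus\{0\}}\theta_v(Av).$$
Note that $1/|N|\le q^{d+1}/|T|$. Where $\phi_{g,v}>2$ we have $\phi_{g,v}\le2|\phi_{g,v}-1|$. So the terms with $\phi_{g,v}(Av)>2$ contribute at most
$$\frac{2q^{d+1}}{|T|}\sum_{v\in T\setminus\{0\}}\chi(g,v)\chi(g',v)\le2q^{1-c}.$$
By Cauchy--Schwarz, the other terms contribute at most
$$\Big(\E\,\frac1{|N|}\sum_{v\in N\setminus\{0\}}\theta_v(Av)^2\,1_{\{\phi_{g,v}(Av)\le2\}}\Big)^{1/2}\le\Big(\frac{2q^{d+1}}{|T|}\sum_{v\in T\setminus\{0\}}\chi(g',v)^2\Big)^{1/2}\le(2q^{1-c})^{1/2}.$$
The total is at most $q^{-c/3}$.
\end{proof}

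\section{Combinatorial tools}

Throughout this section, $\f$ is $(t-1)$-intersection-free.

\begin{defn}
An integer $0\le\rho\le r$ is \emph{column-spread} at $A\in\f$ if there is a probability distribution on matrices $Y$ of rank $\rho$ with $A+Y\in\f$, such that $\Pr[\col Y\cap P=0]\ge1/32$ for every subspace $P$ of dimension $r-\rho$. \emph{Row-spread} is defined in the same way, using row spaces. The value $0$ is always both.
\end{defn}

\begin{lem}\label{lem:window}
Let $b+t\le r$. If $A$ is not column-thin at $b$, then some $\rho\in(b,b+t]$ is column-spread at $A$. The same holds for rows.
\end{lem}

\begin{proof}
Put $m=b+t$. We first show that, given subspaces $P_\rho$ of dimension $r-\rho$ for $b<\rho\le m$, a random $m$-dimensional $U$ meets all of them trivially with probability at least $1/16$. Choose independent random vectors $u_1,\dots,u_m$, and ask that they be linearly independent modulo every $P_\rho$. Since $\dim P_{b+1+l}=n-m-l$, the vector $u_i$ has to avoid subspaces of codimensions $m-i+1+l$, one for each $l\ge0$. For $i<m$ it does so with probability at least $1-2^{i-m}$. For $i=m$ it has to avoid a hyperplane, and the other subspaces cover a proportion at most $\sum_{l\ge1}q^{-1-l}\le1/2$ of the complement of that hyperplane. So the probability of success is at least $\frac14\prod_{j\ge1}(1-2^{-j})>1/16$.

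For each $U$ for which $A$ is not $(U,b)$-thin, choose $Y(U)\in\M_U$ of rank greater than $b$ with $A+Y(U)\in\f$. Suppose that no $\rho\in(b,m]$ is column-spread. Then for each $\rho$ that occurs, there is $P_\rho$ such that, conditionally on $\rank Y(U)=\rho$, we have $\col Y(U)\cap P_\rho=0$ with probability less than $1/32$. Choose the other $P_\rho$ arbitrarily. If $U$ meets every $P_\rho$ trivially, then either $A$ is $(U,b)$-thin, or $\col Y(U)$ meets the corresponding $P_\rho$ trivially. So $A$ is $(U,b)$-thin with probability at least $1/16-1/32$, a contradiction.
\end{proof}

The following is the key estimate of the paper.

\begin{prop}\label{prop:slope}
Let $\B\subset\f$ be nonempty, and suppose that $\rho$ is column-spread and $\rho'$ is row-spread at every member of $\B$. If $k\ge0$ and $k+\max\{\rho,\rho'\}\le r-2$, then
$$a_{k+1}(\B)\le q^{\,r-\min\{t,\ \rho,\ \rho',\ r-k-\rho\}+O(1)}\,a_k(\B).$$
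\end{prop}

\begin{proof}
Put $\eps=10^{-4}$ and $\Sigma=|\B|a_k(\B)$. For $A\in\B$, let $Y_A$ and $Y'_A$ have the distributions witnessing that $\rho$ and $\rho'$ are spread. A \emph{block} is a $Z$-fibre $g$ of $\B$ with $\dim Z=k+1$, together with its \emph{direction} $Z$. The \emph{weight} of a set of blocks is $\E_Z\sum_g|g|^2$, where the sum is over its blocks with direction $Z$. The total weight is $|\B|a_{k+1}(\B)$. We will divide the blocks into four classes and bound the weight of each.

We begin with two claims. Fix a subspace $H$ of dimension $k$, a subspace $T$ of dimension $k+d+c$, an integer $j\ge2$, and a set $\g$ of $T$-smooth blocks whose directions contain $H$. Call the $H$-fibres of $\B$ \emph{points}. Two points in a block with direction $H+\langle x\rangle$ differ, modulo $H$, by a matrix $xv^T$. We put them in the same \emph{segment} of the block if $v^TT=0$. A block has at most $q^n$ points and at most $q^{\dim T}$ segments.

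An \emph{incidence} is a pair $(u,g)$, where $g\in\g$ and $u\subset g$ is a point. A set $I$ of incidences \emph{covers} $\sum_{u:(u,g)\in I}|u|$ members of $g$. It is a \emph{core} if every point and every segment involved in $I$ is involved in at least $q^j$ of its incidences.

\begin{claim}\label{cl:walk}
Suppose that a core covers at least $\eps|g|$ members of $g\in\g$. Let $A\in g$ be random, and let $L\le V$ have codimension at most $d$ and any joint distribution with $A$. Then there are a block $g'\in\g$ and a subspace $P$ of dimension $k+j$, spanned by directions of blocks of $\g$, with the following property. For an independent random $C\in g'$, we always have $\col(C-A)\le P$, and
$$\Pr[(C-A)L=P]\ge0.99-\Pr[L+T\ne V].$$
\end{claim}

\begin{proof}[Proof of Claim]
Write $g_1=g$, let $Z_1$ be its direction, and put $N=L\cap T$. By Lemma \ref{lem:ends} and averaging, there is $A'\in g$, lying in a point $u_1$ with $(u_1,g)$ in the core, such that
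$$\Pr[(A'-A)N\ne Z_1]\le q^{-c/3}/\eps .$$
Using only incidences of the core, choose $g_2,u_2,g_3,\dots,u_{j-1},g_j$ in turn. The block $g_i$ contains $u_{i-1}$, and its direction $Z_i=H+\langle x_i\rangle$ is not contained in $Z_1+\dots+Z_{i-1}$. The point $u_i$ lies in the same segment of $g_i$ as $u_{i-1}$, and differs from it by $x_iv_i^T$ with $v_i\notin\langle v_2,\dots,v_{i-1}\rangle$. Each requirement excludes fewer than $q^j$ choices, so this is possible. Put $g'=g_j$ and $P=Z_1+\dots+Z_j$.

Modulo $H$ we have $C-A=\sum_{i=1}^jx_iv_i^T$, where $x_1v_1^T\equiv A'-A$, and only $v_j$ depends on $C$. In particular $\col(C-A)\le P$. On $N'=\{v\in N:v_1^Tv=0\}$, the map $C-A$ takes values in $Z_j$. By Lemma \ref{lem:ends}, $(C-A)N'=Z_j$ with probability at least $1-q^{-c/3}$. If also $(A'-A)N=Z_1$, then $v_1$ does not vanish on $N$, and so $(C-A)N=Z_1+Z_j$. Modulo $Z_1+Z_j$, the map $C-A$ vanishes on $T$ and has image $P/(Z_1+Z_j)$. So if in addition $L+T=V$, then $(C-A)L=P$.
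\end{proof}

\begin{claim}\label{cl:split}
Suppose that no core covers $\eps|g|$ members of any $g\in\g$. Let $I_0$ be a set of incidences which, for each $g\in\g$, covers at least $3\eps|g|$ members of $g$ and involves at most $\Lambda$ points of $g$. Then there is $I_1\subset I_0$, involving each point fewer than $q^j$ times, such that each $g\in\g$ satisfies
$$\eps^2|g|^2\le\Lambda\sum_{u:(u,g)\in I_1}|u|^2\qquad\text{or}\qquad\eps^2|g|^2\le q^{j+\dim T}\sum_{u:(u,g)\in I_0}|u|^2 .$$
\end{claim}

\begin{proof}[Proof of Claim]
Start with $I_0$. Whenever a point has fewer than $q^j$ remaining incidences, move them to $I_1$. Whenever a segment has fewer than $q^j$ remaining incidences, move them to a set $I_2$. What is left at the end is a core, so for each $g$, one of $I_1,I_2$ covers at least $\eps|g|$ members of $g$. Since $I_2$ involves fewer than $q^{j+\dim T}$ points of $g$, the claim follows from Cauchy--Schwarz.
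\end{proof}

We now define the four classes. For a block $g$ with direction $Z$ and a hyperplane $H<Z$, call a point $u\subset g$ \emph{light} if $|u|\le q^{-r-2c}|g|$, and \emph{heavy} otherwise. Let $\lambda(g,H)$ be the proportion of $g$ lying in light points. Each class below excludes the earlier ones.

\medskip\noindent\emph{Class 1: $\E_v\,\chi(g,v)^2>q^{-\rho-2c}$.}
The right side of \eqref{eq:chi} equals $(q^{k+1}-1)|g|^{-2}\,\E_{H<Z}\sum_{u\subset g}|u|^2$. So this class has weight at most $q^{k+\rho+O(1)}\Sigma$. By Markov's inequality, any other block is $T$-smooth with probability at least $1-2q^{-c}$, when $d\le\rho$ and $T$ is a random subspace of dimension $k+d+c$.

\medskip\noindent\emph{Class 2: $\E_{H<Z}\,\lambda(g,H)\ge6\eps$.}
Take $d=\rho$ and $j=r-\rho-k$. Given $H$ and $T$, let $\g$ consist of the $T$-smooth blocks of this class whose directions contain $H$, and which satisfy
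$$\lambda(g,H)\ge3\eps,\qquad\Pr_{A\in g,\,Y_A}[T+\ker Y_A\ne V]\le0.01 .$$
For a fixed matrix $Y$ of rank $\rho$ and random $T$, we have $\Pr[T+\ker Y\ne V]\le q^{-c}$. So each block of the class lies in $\g$ with probability at least $\eps$, for random $H<Z$ and $T$.

No core covers $\eps|g|$ members of a block $g\in\g$. Otherwise, apply Claim \ref{cl:walk} with $L=\ker Y_A$. We get $(C-A)\ker Y_A=\col(C-A)=P$ with probability at least $0.98$, and $\col Y_A\cap P=0$ with probability at least $1/32$. When both events occur, $C-(A+Y_A)$ has column space $P\oplus\col Y_A$, and so has rank $r$. This is impossible.

Apply Claim \ref{cl:split} to the incidences with light points, with $\Lambda=q^n$. The second alternative cannot occur, since $j+\dim T=r+c$ and its right side is therefore at most $q^{-c}|g|^2$. Hence
$$\sum_{g\in\g}|g|^2\le\eps^{-2}q^{n+j}\sum_u|u|^2,$$
where the last sum is over all points. There are at least $q^{n-k-1}$ directions containing $H$. Dividing by their number and averaging over $H$ and $T$, we see that the class has weight at most $q^{j+k+O(1)}\Sigma=q^{r-\rho+O(1)}\Sigma$.

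\medskip\noindent\emph{Class 3: $\Pr_{A\in g,\,Y'_A}[\col Y'_A\cap Z\ne0]>0.002$.}
A given nonzero vector of $Z$ lies outside a random hyperplane $H<Z$ with probability at least $1/2$. So with probability at least $0.001-6\eps\ge\eps$ over $A$, $Y'_A$ and $H$, we have $Z\le H+\col Y'_A$ and the point containing $A$ is heavy. Hence
$$\eps|g|^2\le q^{r+2c}\sum_{A\in g}\E_{H<Z}\Big[\,|\B_H(A)|\cdot\Pr_{Y'_A}[Z\le H+\col Y'_A]\Big].$$
For fixed $H$ and $Y'_A$, a random direction $Z>H$ lies in $H+\col Y'_A$ with probability at most $q^{\rho'+k-n}\le q^{r-n}$. So the class has weight at most $q^{2r-n+O(1)}\Sigma=q^{r-t+O(1)}\Sigma$.

\medskip\noindent\emph{Class 4: all remaining blocks.}
Take $d=0$ and $j=r-\rho'-k$. Given $H$, $T$ and a subspace $W>H$ of codimension $\rho'+c$, let $\g$ consist of the $T$-smooth blocks of this class with $H<Z\le W$ which satisfy
$$\lambda(g,H)\le1/2,\qquad\Pr_{A\in g,\,Y'_A}[\col Y'_A\cap W\ne0]\le0.01 .$$
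For random $W\ge Z$, the last probability has mean at most $0.002+q^{-c}$. By Markov's inequality, each block of the class lies in $\g$ with probability at least $1/2$, for random $H<Z\le W$ and $T$.

Again no core covers $\eps|g|$ members of a block $g\in\g$. Otherwise, apply Claim \ref{cl:walk} with $L=V$. With probability at least $0.98$, we have $\col(C-A)=P\le W$ and $\col Y'_A\cap W=0$. Conditionally on $A$ and $C$, we have $\row Y'_A\cap\row(C-A)=0$ with probability at least $1/32$. When both events occur, $C-(A+Y'_A)$ has rank $r$, which is impossible.

Apply Claim \ref{cl:split} to the incidences with heavy points, with $\Lambda=q^{r+2c}$. Let $D\ge q^{n-\rho'-c-k-1}$ be the number of directions between $H$ and $W$. We obtain
$$\sum_{g\in\g}|g|^2\le\eps^{-2}\big(q^{r+2c+j}+q^{j+k+c}D\big)\sum_u|u|^2 .$$
Dividing by $D$ and averaging, we see that the class has weight at most $(q^{r-t}+q^{r-\rho'})q^{O(1)}\Sigma$.

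\medskip
Adding the four bounds proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:thick}}\label{sec:thick}

Note that $r>8t/3$. Let $b_0$ and $b_1$ be the least and greatest integers in $[\delta t,(2/3-\delta)t]$, and let $A$ be thick. By Lemma \ref{lem:window}, each interval $(b,b+t]$ with $b_0\le b\le b_1$ contains a value that is column-spread at $A$. Let $s$ be the largest such value in $(b_0,b_0+t]$. If $s>b_1$, put $u=s$. Otherwise let $u$ be a column-spread value in $(s,s+t]$, and note that $u>b_0+t$. Define a second pair $(s,u)$ from the row-spread values in the same way. Partition the thick matrices according to these four numbers. There are at most $(2t)^4$ classes. Let $\B$ be one of them.

Divide the four numbers by $t$, and call the resulting pairs $(s_1,u_1)$ and $(s_2,u_2)$, in either order. Let $\Gamma(x)$ be the maximum of
$$\min\{1,\rho,\rho',x-\rho\}$$
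over all $\rho,\rho'\le x$ taken from different pairs, or $0$ if there is no such choice. The function $\Gamma$ is nondecreasing. For each $k\le r-2$, apply Proposition \ref{prop:slope} to $\B$ or its transpose, with the best choice for $x=(r-k-2)/t$, or with $\rho=\rho'=0$ if there is none. For $k=r-1$, use $a_r\le q^na_{r-1}$. As $a_0=1$, this gives
\begin{equation}\label{eq:integral}
\log_qa_r(\B)\le r^2-t^2\int_0^{r/t}\Gamma(x)\,dx+O(n).
\end{equation}

We claim that $\int_0^{8/3}\Gamma\ge19/18-O(\delta)$. Moving the four numbers by $O(\delta)$ changes this integral by $O(\delta)$. So we may assume that each pair is of one of the following two kinds:
$$\text{(I)}\quad 2/3\le s_i=u_i\le1;\qquad\qquad\text{(II)}\quad 0\le s_i\le2/3,\quad 1\le u_i\le1+s_i .$$
Order the pairs so that $u_1\le u_2$, and so that the first is of kind (I) if either is.

Suppose that the first pair is of kind (I), and write $u=u_1$. For $x\ge u_2$ we have $\Gamma(x)\ge\min\{u,x-u\}$. We estimate how far $\Gamma$ can fall short of this function on $[u,u_2]$. If the second pair is of kind (I), the integral of the shortfall is at most $(u_2-u)^2/2\le(1-u)^2/2$. If it is of kind (II), then taking $\rho=s_2$ and $\rho'=u$ gives $\Gamma(x)\ge\min\{s_2,x-u\}$. The integral of the shortfall is again at most $(1-u)^2/2$, because $u_2-s_2\le1$. Hence
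$$\int_0^{8/3}\Gamma\ge\frac{8u}3-\frac{3u^2}2-\frac{(1-u)^2}2 .$$
The right side is concave in $u$. It equals $19/18$ at $u=2/3$, and $7/6$ at $u=1$.

Now suppose that both pairs are of kind (II), and put $y=u_1-1\in[0,2/3]$. Then $s_1,s_2\ge y$, so $\Gamma(x)\ge\min\{y,x-2/3\}$ for $x\ge2/3$. Also $\Gamma(x)\ge\min\{1,x-u_1\}$ for $x\ge u_1$. To see this, take $(\rho,\rho')=(u_1,u_2)$ if $x\ge u_2$. Otherwise take $(\rho,\rho')=(s_2,u_1)$, and note that $s_2\ge u_2-1\ge x-u_1$. Using the first bound on $[2/3,1+2y]$ and the second on $[1+2y,8/3]$, we obtain
$$\int_0^{8/3}\Gamma\ge\frac76-\frac{2y}3+y^2\ge\frac{19}{18}.$$
This proves the claim.

Fix $\delta$ so small that the integral is at least $1.05$. In both cases $\Gamma(x)\ge2/3-O(\delta)$ for $x\ge8/3$, and we may assume that this is at least $1/2$. Since $n(r-t)=r^2-t^2-O(n)$, inequality \eqref{eq:integral} gives
$$\log_qa_r(\B)\le n(r-t)-\frac{t^2}{20}-\Big(r-\frac{8t}3\Big)\frac t2+O(n)\le n(r-t)-\frac{nt}{100}$$
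when $t$ is large. The last assertion of the theorem follows from $a_r(\B)\ge|\B|q^{-n(t-1)}$. \qed

\section{Extremal results}

We first locate an umvirate in which a large family is dense.

\begin{lem}\label{lem:dense}
Let $n\ge11t/3$, and let $\f$ be $(t-1)$-intersection-free with $|\f|\ge J/4$. Then some umvirate contains at least $J/(200t)$ members of $\f$.
\end{lem}

\begin{proof}
Here $h=t$. By Theorem \ref{thm:thick}, after transposing if necessary, there is $b\in[\delta t,2t/3]$ such that at least $J/(10t)$ members of $\f$ are column-thin at $b$. Let $\A_0$ consist of those among them with $\dim P(A)<r-1-t/2$, and suppose that $|\A_0|\ge J/(20t)$. For at least $1/64$ of the subspaces $U$ of dimension $b+t$, at least $1/64$ of the members of $\A_0$ are $(U,b)$-thin. Applying Lemma \ref{lem:rich}(i) to each of these subfamilies gives
$$\E_U\,\E_{A\in\A_0}(|U\cap P(A)|-1)=\Omega(q^{b-1}/t).$$
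But the left side is at most $q^{b-t/2}$, a contradiction. So $|\A_0|<J/(20t)$, and Lemma \ref{lem:gap} now gives $|\f_0|\ge J/(40t)$.

For $A\in\f_0$, let $\J(A)$ be the umvirate $A+\M_{P(A)}$. Let $\mu$ be the largest density of $\f$ in one of these umvirates. Let $U$ be a random subspace of dimension $2t<r$. By Lemma \ref{lem:dec}(ii) and (iii), $\J(A)$ is constant on each $U$-fibre of $\f_0$. Put $\A_U=\{A\in\f_0:U+P(A)=V\}$. This is a union of $U$-fibres of $\f_0$, and its mean size is at least $|\f_0|/2$. By Cauchy--Schwarz,
$$\E_U\sum_{A\in\A_U}|(\f_0)_U(A)|\ge\frac{|\f_0|^2}{4q^{n(n-2t)}}\ge\frac{q^{nt}|\f_0|}{160t}.$$
Conditionally on $U+P=V$, the space $U\cap P$ is a random $t$-dimensional subspace of $P$. Apply Lemma \ref{lem:proj} to each set $\{A\in\f_0:\J(A)=\J\}$, inside $\J$. It shows that the left side is at most $(\mu+q^{-t})q^{nt}|\f_0|$. So $\mu\ge1/(200t)$.
\end{proof}

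\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem 1]{ekl}, we may assume that $t$ is large. Suppose that $|\f|\ge m_{q,t}(n)$. By Lemma \ref{lem:dense}, after transposing if necessary, there is an umvirate $\J=A_0+\M_P$ with $A_0\in\f$ and $|\f\cap\J|\ge J/(200t)$. It suffices to prove that $\f\subset\J$. Suppose instead that $|\f\setminus\J|=\eta J>0$.

For $B\in\f\setminus\J$, let $e(B)\in[1,t]$ be the rank of $B-A_0$ modulo $P$. Choose $\B\subset\f\setminus\J$ of size at least $t^{-O(1)}\eta J$ on which $e(B)=e$ is constant, such that one of the following holds:
\begin{itemize}
\item $\B$ consists of thick matrices and satisfies the bound of Theorem \ref{thm:thick};
\item all members of $\B$ are column-thin at one value $b\in[\delta t,(2/3-\delta)t]$;
\item all members of $\B$ are row-thin at one such value $b$.
\end{itemize}
For the first option, one partitions the thick members of $\f\setminus\J$ with $e(B)=e$ as in Section \ref{sec:thick}; the proof there applies to any set of thick matrices.

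Say that a subset of $\J$ is \emph{hit} if at least a quarter of its elements are invertible, and all but a proportion $q^{-\Omega(t)}$ of its elements are at distance $r$ from a member of $\B$. We will partition $\J$ into sets of equal size, of which a proportion
\begin{equation}\label{eq:theta}
\theta\ge\min\{1-q^{-\Omega(t)},\ q^{\Omega(t)}\eta\}
\end{equation}
are hit. This gives a contradiction. Indeed, if $\theta\ge1-q^{-\Omega(t)}$, then $|\f\cap\J|\le q^{-\Omega(t)}J$. Otherwise $\f$ omits at least $\theta J/5>\eta J$ invertible elements of $\J$, so $|\f|<m_{q,t}(n)$. We will use the inequality
$$\frac{\mu}{\mu+q^{-l}}\ge\min\{1-q^{-l/2},\ q^{l/2}\mu/2\}.$$

We first describe one kind of partition. Regard annihilators as spaces of row vectors. Call $B\in\B$ \emph{regular} for a subspace $U$ if $U^\perp$ meets both $P^\perp$ and $P^\perp A_0B^{-1}$ trivially. This property passes to larger subspaces, and it fails for random $U$ with probability at most $2q^{t-\dim U}$.

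Let $\dim U'=n-e+1$, and let $B$ be regular for $U'$. Then $U'+P=V$, so the cosets of $\M_{U'}$ partition $\J$ into cosets of $\M_{U'\cap P}$, where $\dim(U'\cap P)=r-e$. We check that the part congruent to $B$ is hit. Let $A$ be a random element of it. Modulo $U'\cap P$, the matrix $A-B$ is fixed and has rank $e$. On the kernel of this fixed map, which has dimension $n-e$, it is a random map to $U'\cap P$. So $\rank(A-B)=r$ with probability at least $1-q^{1-t}$. Also $A$ is fixed modulo $U'\cap P$, and is surjective there by regularity. So $A$ is invertible with probability at least $1/4$. Thus we may take $\theta$ to be the proportion of cosets of $\M_{U'}$ that contain a member of $\B$ regular for $U'$.

\medskip\noindent\emph{The thick case.}
There is $U$ of dimension $r$ such that at least half of the members of $\B$ are regular for $U$ and lie in $U$-fibres of size at most $4a_r(\B)$. These members meet at least $|\B|/(8a_r(\B))$ of the $q^{n(t-1)}$ cosets of $\M_U$. This is a proportion at least $t^{-O(1)}q^{nt/100}\eta$. Enlarging $U$ to dimension $n-e+1$ does not decrease the proportion, so \eqref{eq:theta} holds.

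\medskip\noindent\emph{The column-thin case.}
There is $U$ of dimension $b+t$ such that at least $|\B|/64$ members of $\B$ are $(U,b)$-thin and regular for $U$. Each coset of $\M_U$ contains at most $q^{nb}$ of them, so they meet a proportion $\mu\ge|\B|/(64J)$ of the cosets. Apply Lemma \ref{lem:proj} modulo $U$, with $l=n-e+1-b-t\ge t$. This gives a subspace $U'\ge U$ for which \eqref{eq:theta} holds.

\medskip\noindent\emph{The row-thin case.}
By the same counting, there is $N\le V$ of dimension $n-b-t>n/2$ such that the maps $(B-A_0)|_N$, for $B\in\B$, form a set of density $\mu\ge|\B|/(32J)$ in $\Hom(N,V)$.

Suppose that $e\le t/10$. Modulo $P$ these maps have rank at most $e$, so
$$\mu\le q^{e(t+\dim N)-t\dim N}\le q^{-0.4nt}.$$
A single $B\in\B$, with any $U'$ for which it is regular, gives $\theta\ge q^{-n(e-1)}\ge q^{-0.1nt}$. So \eqref{eq:theta} holds.

Suppose finally that $e>t/10$. By averaging, there is $E\in\Hom(N,V/P)$ such that our set has density at least $\mu$ among the maps congruent to $E$ modulo $P$. The restrictions of these maps to $\ker E$ have density at least $\mu$ in $\Hom(\ker E,P)$. Moreover,
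$$\dim\ker E\ge n-b-2t\ge t-1+\delta t .$$
By the transpose of Lemma \ref{lem:proj}, there is $N'\le\ker E$ of dimension $t-1$ on which the restrictions have density at least $\mu/(\mu+q^{-\delta t})$ in $\Hom(N',P)$. Partition $\J$ according to the restriction to $N'$. To prove \eqref{eq:theta}, it remains to check that a part agreeing with some $B\in\B$ on $N'$ is hit.

Let $A$ be a random element of such a part, and let $L\ge N'$ be the kernel of $B-A_0$ modulo $P$. Then $\ker(A-B)\le L$, and $A-B$ induces a random map from $L/N'$ to $P$. These spaces have dimensions $r-e$ and $r-1$. So with probability at least $1-q^{1-e}$ we have $\ker(A-B)=N'$, that is, $\rank(A-B)=r$. Next, put $V_0=A_0^{-1}P$. The matrix $A$ is invertible if and only if it maps $V_0$ bijectively onto $P$. This map is prescribed on $V_0\cap N'$, where it equals $B$ and so is injective, and it is random on a complement. So $A$ is invertible with probability at least $1/4$. This completes the proof.
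\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
By \cite[Theorem 1]{ekl}, and by taking $C$ large, we may assume that $h$ is large. Suppose that $|\f|\ge m_{q,t}(n)\ge J/4$. By Lemma \ref{lem:rich}(ii), fewer than $q^{-h/10}J$ members $A$ have both $\dim P(A)$ and $\dim Q(A)$ less than $r-1-h/2$. By Lemma \ref{lem:gap} and its transpose, at most $4hq^{-h/10}J$ members have one of these dimensions in $[r-1-h/2,\,r-2]$. So, after transposing if necessary, some $A\in\f$ has $\dim P(A)=r-1$. Every member of $\f$ is at distance less than $r$ from $A$. By Lemma \ref{lem:dec}(ii), $\f$ is contained in the umvirate $A+\M_{P(A)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $a=n-\lfloor(r-1)/2\rfloor$. Let $\C$ be a linear space of $a\times a$ matrices, of codimension $a\min\{a,r\}\le ar$, whose nonzero elements have rank greater than $r$. Let $\f$ consist of the invertible matrices whose top-left $a\times a$ block lies in a given coset of $\C$. We choose the coset so that $|\f|\ge q^{-ar}|\GL(n,q)|$.

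If two members of $\f$ have different blocks, their distance exceeds $r$. If they have the same block, their difference is supported on $n-a$ rows and $n-a$ columns, so their distance is at most $r-1$. Thus $\f$ is $(t-1)$-intersection-free.

Since $t<n$, we have
$$m_{q,t}(n)=|\GL(n,q)|\prod_{i=0}^{t-1}(q^n-q^i)^{-1}<2q^{-nt}|\GL(n,q)|.$$
So $|\f|>\frac12q^{nt-ar}m_{q,t}(n)$. Finally, $a\le(n+t+1)/2$, and hence
$$nt-ar\ge\tfrac12\big((n+t)^2-n^2-(n+1)^2\big).$$
If $t\ge(\sqrt2-1)n+2$, the right side is positive, so $nt-ar\ge1$. If also $t\ge0.42n$, it is $\Omega(n^2)$.
\end{proof}

\end{document}
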